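# Delta-matroid log-concavity by averaging over transpositions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of Larson's log-concavity theorem for the independent sets of a delta-matroid with an enveloping matroid. One lemma of linear algebra replaces the theory of Lorentzian polynomials: a signature condition on set functions survives averaging over a transposition. We also give a direct proof of Larson's other main theorem, the rank axiomatization of delta-matroids. Finally, we sharpen the constant in the log-concavity theorem.

## 1. Introduction

### The theorems

Let $[n,\bar n]=\{1,\dots,n,\bar1,\dots,\bar n\}$, with the obvious involution. A subset is *admissible* if it contains no pair $\{i,\bar i\}$. An admissible set of size $n$ is a *transversal*. Put $e_{\bar i}=-e_i\in\mathbb R^n$ and $e_S=\sum_{s\in S}e_s$. We write $S+s$ for $S\cup\{s\}$, and $\underline S\subseteq[n]$ for $S$ with its bars removed.

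A *delta-matroid* $D$ is a nonempty family $\mathcal F$ of transversals, called *feasible sets*, such that every edge of $P(D)=\operatorname{Conv}\{e_B:B\in\mathcal F\}$ is parallel to some $e_i$ or $e_i\pm e_j$. It is *even* if no edge is parallel to any $e_i$. For an admissible set $S$ and a transversal $B$, write
$$\langle S,B\rangle=\langle e_S,e_B\rangle=|S|-2|S\setminus B|.$$
The *rank function* and the *$U$-polynomial* of $D$ are
$$g_D(S)=\max_{B\in\mathcal F}\langle S,B\rangle,\qquad U_D(u,v)=\sum_{S\text{ admissible}}u^{n-|S|}v^{(|S|-g_D(S))/2}.$$
Subsets of feasible sets are *independent*. These are the sets with $g_D(S)=|S|$. Hence $U_D(u,0)=\sum_k a_ku^{n-k}$, where $a_k$ counts the independent sets of size $k$.

Let $\operatorname{env}:\mathbb R^{[n,\bar n]}\to\mathbb R^n$ be given by $\operatorname{env}(x)_i=x_i-x_{\bar i}$. A matroid on $[n,\bar n]$ is an *enveloping matroid* of $D$ if $\operatorname{env}$ maps the convex hull of the indicator vectors of its bases onto $P(D)$.

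The two main results of Larson [L] are as follows. They are Theorem 1.6, with its strengthening in §3.4, and Theorem 1.2 of the arXiv version.

**Theorem A.** *If $D$ has an enveloping matroid, then for $1\le k\le n-1$,*
$$a_k^2\ \ge\ \frac{2n-k+1}{2n-k}\cdot\frac{k+1}{k}\,a_{k-1}a_{k+1}.\tag{1}$$
*Moreover, $\sum_{S\text{ independent in }D}w_0^{2n-|S|}\prod_{i\in\underline S}w_i$ is Lorentzian.*

For admissible $S,T$, let $S\sqcup T=\{s\in S\cup T:\bar s\notin S\cup T\}$.

**Theorem B.** *An integer-valued function $g$ on admissible sets is the rank function of a delta-matroid if and only if*

- (R1) $g(\emptyset)=0$;
- (R2) $|g(S)|\le1$ *when* $|S|=1$;
- (R3) $g(S)+g(T)\ge g(S\cap T)+g(S\sqcup T)$;
- (R4) $g(S)\equiv|S|\pmod2$.

*The delta-matroid is even if and only if $2g(S)=g(S+i)+g(S+\bar i)$ whenever $|S|=n-1$ and $i,\bar i\notin S$.*

### Previous proofs

Larson's proof of Theorem A starts from the theorem that the homogenized independence polynomial of a matroid is Lorentzian. This is the theorem with which Brändén and Huh [BH] and Anari, Liu, Oveis Gharan and Vinzant [ALOV] settled the strong Mason conjecture. His proof then uses four further results:

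- identifying variables preserves the Lorentzian property [BH];
- taking a multiaffine part preserves it [RSW];
- bivariate Lorentzian polynomials have ultra log-concave coefficients [BH];
- a description of the image under $\operatorname{env}$ of the independence polytope of an enveloping matroid [EFLS, Lemma 7.6].

Schweitzer [S] recently proved ultra log-concavity for the common independent sets of any two matroids. Together with Lemma 6 below, this also gives (1). His proof uses Lorentzian polynomials and the characterization in [RSW] of the differential operators preserving them.

For a single matroid there are self-contained proofs of Mason's conjecture, in [ALOV] and by Chan and Pak [CP]. Both pass through an inductive local-to-global theorem with a connectivity hypothesis.

Larson deduces Theorem B from the correspondence between bisubmodular functions and polytopes, including its integrality statement [BC, ACEP]. An equivalent axiomatization is stated in [B2, Theorem 2.16], with a reference to unpublished work of Allys.

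### What is new

Our proof of (1) applies one averaging lemma (Lemma 2) twice: first over sign changes, then over permutations of $[n]$. It uses no polynomials and no local-to-global theorem. It does not assume Mason's conjecture, which comes out as a special case. The proof of Theorem B is a direct greedy argument that needs no theory of bisubmodular polyhedra.

Beyond textbook facts about matrices, matroids and polytopes, we quote only the standard characterization of Lorentzian polynomials. It serves solely to translate our conclusion into the last sentence of Theorem A.

The method also gives a larger constant than (1) for every $n$ and $k$. This result appears to be new, and it is not needed for Theorems A and B.

**Theorem C.** *In (1), the factor $\frac{2n-k+1}{2n-k}$ can be replaced by $\frac n{n-1}$.*

Larson conjectures that the factor $\frac{n-k+1}{n-k}$ works for all delta-matroids. We do not prove this.

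Several ideas are borrowed, although we prove them in the form we need.

- Lemma 1 is essentially the quadratic case of [ALOV, Lemma 3.3].
- Lemma 4 is the usual Hessian computation of [ALOV, BH], with the Potts weights of [BH].
- Averaging over transpositions comes from the theory of stable polynomials [BBL, Theorem 4.20]. Brändén and Huh derive a Lorentzian analogue from their general theory [BH, §3]. Our observation is that it has a direct three-case proof and can then replace that theory.
- Lemma 7 is a case of the Gelfand–Serganova theorem (see [BGW]), and the greedy construction goes back to [DW, B1].

## 2. The averaging lemma

For a real symmetric matrix $A$, write $A[x]=x^{\mathsf T}Ax$. Call $A$ *hyperbolic* if $A[x]\le0$ on some linear hyperplane, or equivalently if $A$ has at most one positive eigenvalue. This is a closed condition. It passes from $A$ to any $P^{\mathsf T}AP$, and in particular to principal submatrices. A hyperbolic matrix is not positive definite on any two-dimensional subspace.

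**Lemma 1.** *Suppose that hyperbolic matrices $A$ and $A'$ have the same $j$th column $u$, with $u\ne0$ and $u_j=0$. Then $A+A'$ is hyperbolic.*

*Proof.* We show that both forms are nonpositive on $u^\perp$. Suppose that $x\perp u$ and $A[x]>0$. Choose $\lambda$ so that $z=u-\lambda x$ satisfies $x^{\mathsf T}Az=0$, and put $v=e_j+\varepsilon z$. Then $x^{\mathsf T}Av=0$, and
$$A[v]=2\varepsilon\|u\|^2+\varepsilon^2A[z]>0$$
for small $\varepsilon>0$. So $A$ is positive definite on the plane spanned by $x$ and $v$, a contradiction. The same argument applies to $A'$. ∎

Let $E$ be a finite set, and let $c:2^E\to\mathbb R_{>0}$. For $S\subseteq E$, define the symmetric matrix $H=H_S(c)$, indexed by $E\setminus S$ and an extra symbol $0$, by
$$H_{00}=c(S),\qquad H_{0s}=c(S+s),\qquad H_{st}=c(S+s+t)\quad(s\ne t),\qquad H_{ss}=0.$$
Call $c$ *good* if every $H_S(c)$ is hyperbolic.

Two simple operations preserve goodness. *Restricting* $c$ to the subsets of some $E'\subseteq E$ replaces the matrices by principal submatrices. *Rescaling* $c(S)$ by $\prod_{s\in S}\lambda_s$, with all $\lambda_s>0$, replaces each $H$ by $P^{\mathsf T}HP$ for a diagonal matrix $P$.

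**Lemma 2 (averaging).** *Let $\Gamma$ be a group of permutations of $E$ generated by transpositions. If $c$ is good, then so is its average $c^\Gamma(S)=|\Gamma|^{-1}\sum_{\gamma\in\Gamma}c(\gamma S)$.*

*Proof.* First we show that $\frac12(c+c\circ\tau)$ is good for a single transposition $\tau=(s\ t)$. Fix $S$, and put $A=H_S(c)$ and $A'=H_S(c\circ\tau)$. Both are hyperbolic, since $c\circ\tau$ is a relabelling of $c$. We must show that $A+A'$ is hyperbolic.

- *Both $s$ and $t$ lie in $S$.* Then $A=A'$.
- *Exactly one lies in $S$*, say $s$. Column $t$ involves only sets containing both $s$ and $t$, so it is the same in $A$ and $A'$. It is nonzero and has zero diagonal entry. Lemma 1 applies.
- *Neither lies in $S$.* Then $A'[x]=A[\tau x]$, where $\tau$ swaps the coordinates $s$ and $t$. By the parallelogram law,
$$2(A+A')[x]=A[x+\tau x]+A[x-\tau x]=A[x+\tau x]-2c(S+s+t)(x_s-x_t)^2.$$
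This is nonpositive whenever $x+\tau x$ lies in a fixed hyperplane on which $A$ is nonpositive. That is one linear condition on $x$.

Now consider the good functions $d$ that take values in $[\min c,\max c]$ and satisfy $d^\Gamma=c^\Gamma$. They form a compact set containing $c$. Choose $d$ in this set minimizing $\sum_Sd(S)^2$. For a transposition $\tau\in\Gamma$, the function $\frac12(d+d\circ\tau)$ lies in the same set. Its sum of squares is strictly smaller unless $d=d\circ\tau$. Hence $d$ is $\Gamma$-invariant, and $c^\Gamma=d^\Gamma=d$ is good. ∎

**Lemma 3.** *Let $b:2^{[n]}\to\mathbb R_{>0}$ be good, and put $b_k=\sum_{|T|=k}b(T)$. Then $b_k^2\ge\frac{k+1}k\,b_{k-1}b_{k+1}$ for $1\le k\le n-1$.*

*Proof.* Put $p_j=b_j/\binom nj$. By Lemma 2 for the full symmetric group, $T\mapsto p_{|T|}$ is good. Take $|T|=k-1$ and put $m=n-k+1$. On the vectors $e_0$ and $\sum_{i\notin T}e_i$, the form $H_T$ of this function has Gram matrix
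$$\begin{pmatrix}p_{k-1}&mp_k\\ mp_k&m(m-1)p_{k+1}\end{pmatrix}.$$
This matrix is not positive definite, and $p_{k-1}>0$, so its determinant is at most $0$. Thus $p_k^2\ge\frac{m-1}m\,p_{k-1}p_{k+1}$. Now multiply by the identity
$$\binom nk^2=\frac m{m-1}\cdot\frac{k+1}k\binom n{k-1}\binom n{k+1}.\qquad∎$$

## 3. Proof of Theorem A

Let $M$ be a matroid on an $N$-element set $E$, and let $\nu(S)=|S|-\operatorname{rk}_M(S)$. Fix $0<q\le1$. As $q\to0$, the weight $q^{\nu(S)}$ tends to $1$ if $S$ is independent and to $0$ otherwise.

Given $S\subseteq E$, partition $E\setminus S$ into *classes*: the parallel classes of $M/S$, and a singleton for each loop of $M/S$. For distinct $s,t\notin S$, let $[s\sim t]$ be $1$ if they lie in the same class and $0$ otherwise. By the definition of parallel elements,
$$\nu(S+s+t)-\nu(S+s)-\nu(S+t)+\nu(S)=[s\sim t].\tag{2}$$
For a vector $y$ and a set $C$, write $y(C)=\sum_{s\in C}y_s$.

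**Lemma 4.** *The function $c(S)=(N-|S|)!\,q^{\nu(S)}$ is good.*

*Proof.* Fix $S$ and put $m=N-|S|$. If $m\le1$, the form $H_S(c)$ vanishes on the hyperplane $x_0=0$.

Otherwise put $y_s=q^{\nu(S+s)-\nu(S)}x_s$ and $Y=y(E\setminus S)$. By (2),
$$\frac{H_S(c)[x]}{(m-2)!\,q^{\nu(S)}}=m(m-1)x_0^2+2(m-1)x_0Y+Y^2-q\sum_sy_s^2-(1-q)\sum_Cy(C)^2,$$
where $C$ runs over the classes. Each of the last two sums has at most $m$ terms, so each is at least $Y^2/m$ by Cauchy–Schwarz. The right side is therefore at most $\frac{m-1}m(mx_0+Y)^2$, which vanishes on a hyperplane. ∎

Now partition $E$ into nonempty blocks $E_1,\dots,E_n$. As before, call $S$ *admissible* if it meets each block at most once, and let $\underline S\subseteq[n]$ index the blocks that it meets.

**Proposition 5.** *The function*
$$b(T)=(N-|T|)!\sum_{S\text{ admissible},\ \underline S=T}q^{\nu(S)}\qquad(T\subseteq[n])$$
*is good. If $a_k$ counts the admissible independent $k$-sets of $M$, then for $1\le k\le n-1$,*
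$$a_k^2\ge\frac{N-k+1}{N-k}\cdot\frac{k+1}k\,a_{k-1}a_{k+1}.$$

*Proof.* Average the function of Lemma 4 over the permutations that preserve every block. The result is good by Lemma 2, and its value at an admissible set $S$ is $b(\underline S)/\prod_{i\in\underline S}|E_i|$. Restrict it to one representative of each block, and rescale. This shows that $b$ is good.

Now apply Lemma 3 and let $q\to0$. Since $b_j\to(N-j)!\,a_j$, the inequality follows. ∎

With singleton blocks this is the strong Mason conjecture. With general blocks it gives Larson's extension to shelterable multimatroids. For (1), take $E_i=\{i,\bar i\}$ and $N=2n$. It remains only to match the two notions of independence.

**Lemma 6.** *Let $M$ be an enveloping matroid of $D$. An admissible set is independent in $M$ if and only if it is independent in $D$.*

*Proof.* If $B$ is feasible, then $e_B$ is a vertex of $P(D)$, so $e_B=\operatorname{env}(\mathbf 1_X)$ for some basis $X$. All coordinates of $e_B$ are $\pm1$, which forces $X=B$. So feasible sets are bases, and independent sets of $D$ are independent in $M$.

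Conversely, let $S$ be admissible and independent in $M$. We use induction on $|S|$, the empty set being trivial. Pick $s\in S$ and a feasible set $B\supseteq S\setminus\{s\}$. Since $B$ is a basis, $S$ extends to a basis $X\subseteq B+s$. Then $X\cap\bar S\subseteq\{\bar s\}$, so
$$\langle e_S,\operatorname{env}(\mathbf 1_X)\rangle=|X\cap S|-|X\cap\bar S|\ge|S|-1.$$
The point $\operatorname{env}(\mathbf 1_X)$ lies in $P(D)$. Hence some feasible $B'$ satisfies $|S|-2|S\setminus B'|=\langle S,B'\rangle\ge|S|-1$. Therefore $S\subseteq B'$. ∎

This completes the proof of (1).

**The Lorentzian statement.** The standard characterization [BH, Theorem 2.25] says the following. A homogeneous polynomial of degree $d\ge2$ with nonnegative coefficients is Lorentzian if and only if its support is M-convex and all its partial derivatives of order $d-2$ have hyperbolic Hessians.

With $b$ as in Proposition 5 and $N=2n\ge2$, put
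$$f_q=\sum_{T\subseteq[n]}b(T)\,\frac{w_0^{2n-|T|}}{(2n-|T|)!}\prod_{i\in T}w_i.$$
Its support consists of all $\alpha\in\mathbb Z_{\ge0}^{n+1}$ with coordinate sum $2n$ and $\alpha_1,\dots,\alpha_n\le1$. This set is M-convex. Indeed, if $\alpha,\beta$ belong to it and $\alpha_i>\beta_i$, then some $j$ has $\alpha_j<\beta_j$, and $\alpha-e_i+e_j$ belongs to it.

Every nonzero derivative of order $2n-2$ has the form $\partial_0^{2n-2-|T|}\prod_{i\in T}\partial_i\,f_q$. Its Hessian is $H_T(b)$, padded with zero rows and columns. So the goodness of $b$ says exactly that $f_q$ is Lorentzian. Lorentzian polynomials form a closed set by definition, and by Lemma 6 the limit of $f_q$ as $q\to0$ is the polynomial in Theorem A. ∎

## 4. Proof of Theorem B

This section is independent of Sections 2 and 3.

A *flag* is a chain of admissible sets $S_k=\{s_1,\dots,s_k\}$ with $|S_k|=k$, for $0\le k\le n$. The *walls* $w_i=0$ and $w_i=\pm w_j$ cut $\mathbb R^n$ into open *chambers*. Sorting coordinates by absolute value shows that the chambers are the cones $\{\sum_{k=1}^n\lambda_ke_{S_k}:\lambda_k>0\}$, one for each flag.

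**Lemma 7.** *A nonempty family $\mathcal F$ of transversals is a delta-matroid if and only if, for every flag, some $B\in\mathcal F$ maximizes all the functions $\langle S_k,\cdot\rangle$ on $\mathcal F$ simultaneously.*

*Proof.* Let $P=\operatorname{Conv}\{e_B:B\in\mathcal F\}$. If $\mathcal F$ is a delta-matroid, then no vector $w$ in a chamber is orthogonal to an edge of $P$. So $\langle w,\cdot\rangle$ has a unique maximizer on $P$. This vertex is locally constant in $w$, hence constant on the chamber. By continuity it maximizes each $\langle e_{S_k},\cdot\rangle$.

Conversely, let $B$ be a simultaneous maximizer for a flag, and let $w$ lie in the chamber of that flag. Any maximizer $x\in P$ of $\langle w,\cdot\rangle$ satisfies $\langle e_{S_k},x\rangle=\langle S_k,B\rangle$ for all $k$, so $x=e_B$. Thus the vectors whose maximizing face is a given edge all lie on walls. They form a nonempty relatively open subset of the hyperplane orthogonal to that edge. This hyperplane must therefore be a wall. ∎

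**Necessity.** Conditions (R1), (R2) and (R4) are immediate for $g_D$. For (R3), note that $S\cap T\subseteq S\sqcup T$ and $e_{S\cap T}+e_{S\sqcup T}=e_S+e_T$. Apply Lemma 7 to a flag through $S\cap T$ and $S\sqcup T$. It gives a feasible set $B$ with
$$g_D(S\cap T)+g_D(S\sqcup T)=\langle S,B\rangle+\langle T,B\rangle\le g_D(S)+g_D(T).$$

**Sufficiency.** Let $g$ satisfy (R1)–(R4). For $s,\bar s\notin S$, put $\delta(S,s)=g(S+s)-g(S)$. Applying (R3) to the pairs $(S,\{s\})$ and $(S+s,S+\bar s)$ gives
$$\delta(S,s)\le1,\qquad\delta(S,s)+\delta(S,\bar s)\ge0.\tag{3}$$
With (R4), this shows that every increment $\delta(S,s)$ is $\pm1$.

Let $\mathcal F$ be the family of transversals $B$ with $g(B)=n$. Every subset $I$ of such a $B$ has $g(I)=|I|$. Building $S$ up from $S\cap B$ therefore gives
$$g(S)\ge|S\cap B|-|S\setminus B|=\langle S,B\rangle\qquad(B\in\mathcal F).\tag{4}$$

Given a flag, define its *greedy transversal* $B$ by
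$$I=\{s_k:\delta(S_{k-1},s_k)=1\},\qquad B=I\cup\overline{S_n\setminus I}.$$
By construction, $\langle S_k,B\rangle=g(S_k)$ for all $k$.

We claim that $B\in\mathcal F$. For $s_k\in I$, condition (R3) for the pair $(I\cap S_k,S_{k-1})$ gives $\delta(I\cap S_{k-1},s_k)\ge\delta(S_{k-1},s_k)=1$. Hence $g(I)=|I|$. Since $B\cap S_n=B\sqcup S_n=I$, one more use of (R3) gives
$$g(B)\ge2|I|-g(S_n)=2|I|-(2|I|-n)=n.$$
As increments are at most $1$, we get $g(B)=n$, proving the claim.

So for every flag, a single member of $\mathcal F$ attains equality in (4) along the whole flag. By Lemma 7, $\mathcal F$ is a delta-matroid. Every admissible set lies in a flag, so its rank function is $g$.

**Evenness.** The vertices of $P(D)$ are vertices of the cube $[-1,1]^n$. So $D$ fails to be even exactly when two feasible sets differ in a single sign. By (3), the identity in Theorem B fails exactly when $\delta(S,i)=\delta(S,\bar i)=1$ for some $S$ of size $n-1$.

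If $S+i$ and $S+\bar i$ are both feasible, then both increments are $1$. Conversely, suppose both increments are $1$. Take two flags that agree up to $S$ and end in $S+i$ and $S+\bar i$. Their greedy transversals have rank $n$, so they are feasible, and they differ only in the sign of $i$. ∎

## 5. Proof of Theorem C

Let $n\ge2$, let $M$ be an enveloping matroid, and keep the notation $\nu$, $q$ of Section 3. Put
$$\theta=\frac n{n-1},\qquad c(S)=\theta^{\binom{|S|}2}q^{\nu(S)}.$$
The gain comes from using only one variable per block. For admissible $S$, let $R_i=\{i,\bar i\}\setminus S$, which is nonempty. Define the symmetric matrix $G=G_S$, indexed by $0,\dots,n$, by
$$G_{00}=c(S),\quad G_{0i}=\sum_{s\in R_i}c(S+s),\quad G_{ij}=\sum_{s\in R_i,\,t\in R_j}c(S+s+t)\quad(i\ne j),\quad G_{ii}=0.$$

**Step 1: $G_S$ is hyperbolic.** For $s\in R_i$, put $y_s=x_i\,c(S+s)/c(S)$. Let $z_i=y(R_i)$ and $Y=\sum_iz_i$. Let $J$ be the set of $i$ for which $R_i$ meets two different classes of $M/S$. By (2),
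$$\frac{G_S[x]}{c(S)}=x_0^2+2x_0Y+\theta\Big(Y^2-q\sum_iz_i^2-(1-q)W\Big),\qquad W=\sum_Cy(C)^2+\sum_{i\in J}2y_iy_{\bar i}.$$
We have $\sum_iz_i^2\ge Y^2/n$. It suffices to prove $W\ge Y^2/n$, because then $G_S[x]\le c(S)(x_0+Y)^2$.

For $s\in R_i$, write $y_s=\pi_sz_i$, where $\pi_s=c(S+s)/G_{0i}>0$. Then $\pi(R_i)=1$. Let $C(s)$ be the class of $s$, and put
$$\alpha_C=\max_i\pi(C\cap R_i),\qquad\beta_i=\sum_{s\in R_i}(1-\alpha_{C(s)})\pi_s.$$
Then $\beta_i=0$ for $i\notin J$. For $i\in J$ we have $0\le\beta_i\le2\pi_i\pi_{\bar i}$, since $\pi_s\le\alpha_{C(s)}\le1$. Also $Y=\sum_C\alpha_Cy(C)+\sum_i\beta_iz_i$, so Cauchy–Schwarz gives
$$Y^2\le\Big(\sum_C\alpha_C^2+\sum_i\beta_i\Big)\Big(\sum_Cy(C)^2+\sum_i\beta_iz_i^2\Big).$$
The second factor is at most $W$. The first is at most
$$\sum_i\sum_C\pi(C\cap R_i)^2+\sum_{i\in J}2\pi_i\pi_{\bar i}=\sum_i\pi(R_i)^2=n.$$
Hence $W\ge Y^2/n$.

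**Step 2: summing over signs.** If $S$ and $S'$ differ only in the sign of $i$, then $G_S$ and $G_{S'}$ have the same $i$th column. This column is nonzero and has zero diagonal entry. These properties persist after summing over the signs of other indices. Summing over one sign at a time, Lemma 1 shows that $\sum_{\underline S=T}G_S$ is hyperbolic for each $T\subseteq[n]$, where $S$ runs over admissible sets.

The principal submatrix of this sum on $\{0\}\cup([n]\setminus T)$ is $H_T(b)$, where now $b(T)=\sum_{\underline S=T}c(S)$. So $b$ is good. By Lemma 6, $b_j\to\theta^{\binom j2}a_j$ as $q\to0$. Since $\binom{k-1}2+\binom{k+1}2-2\binom k2=1$, Lemma 3 gives
$$a_k^2\ge\frac n{n-1}\cdot\frac{k+1}k\,a_{k-1}a_{k+1}.\qquad∎$$
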